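\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Circular orders and finite representability]{Circularly ordered systems and finite representability of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
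\keywords{circular order, Rosenthal space, finite representability, type and cotype, median algebra}

\begin{abstract}
Glasner and Megrelishvili proved that every circularly ordered compact dynamical system is representable on a Banach space not containing $\ell_1$. We show that this space can be chosen $(1+\eps)$-finitely representable in any prescribed B-convex space which is not superreflexive. Superreflexive spaces do not suffice. In particular, type $p$ and cotype $q$ can always be achieved, except when $p=q=2$. We obtain the same range of exponents for actions on compact median algebras of finite rank, and we give the corresponding results for topological groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A compact dynamical system is \emph{circularly ordered} (\emph{c-ordered}) if its topology comes from a circular order which every translation preserves. Examples include orientation preserving actions on the circle $\T$, monotone actions on compact linearly ordered spaces, and Sturmian subshifts. The main theorem of Glasner and Megrelishvili \cite[Theorem 4.5]{GM} says that every such system, metrizable or not, is representable on a \emph{Rosenthal} Banach space, that is, a space with no subspace isomorphic to $\ell_1$. They deduce the same for the group $H_+(X)$ of c-order preserving homeomorphisms of a c-ordered compact space $X$.

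Within the hierarchy of Hilbert, reflexive, Asplund and Rosenthal spaces this is best possible, since $H_+(\T)$ has only trivial Asplund representations; see \cite{GM-suc} and \cite[Section 4.3]{GM}. As far as we know, it remains the strongest representation theorem for c-ordered systems; compare \cite[Theorem 13.3]{Me-circ} and \cite[Theorem 11.65]{Me-book}. However, the Rosenthal property says nothing about finite-dimensional subspaces: every Banach space is finitely representable in the Rosenthal space $c_0$.

\begin{question}\label{q:main}
Which restrictions can be imposed on the finite-dimensional subspaces of the representing space?
\end{question}

The restrictions of this kind that strengthen the theorem are those that force the space to be \emph{B-convex}, meaning that $\ell_1$ is not finitely representable in it. Our main result shows that the only obstruction is reflexivity.

\begin{thmA}
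For a B-convex Banach space $E$ the following are equivalent.
\begin{enumerate}
\item $E$ is not superreflexive.
\item For every $\lambda>1$, every c-ordered compact $S$-system is representable on a Banach space which is $\lambda$-finitely representable in $E$.
\item For every c-ordered compact space $X$, the topological group $H_+(X)$ is representable on a Banach space which is finitely representable in $E$.
\end{enumerate}
\end{thmA}

Here $S$ is any topological monoid, and metrizability is not assumed. Theorem A answers Question \ref{q:main} for all isomorphic conditions. Indeed, let $\mathcal C$ be a class of Rosenthal spaces closed under crude finite representability. Its members are B-convex, since $\ell_1\notin\mathcal C$. So \emph{all c-ordered systems are representable on members of $\mathcal C$ if and only if $\mathcal C$ contains a nonreflexive space}. For example, James \cite{James} constructed nonreflexive spaces of type $2$, and Pisier and Xu \cite{PX} constructed such spaces with cotype $2+\eps$.

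After \cite{GM}, Rosenthal representability was extended from linear orders to dendrons and compact median pretrees \cite{GM-tree}, and recently to all compact median algebras of finite rank \cite{Me-med}. Our second result also strengthens these theorems.

\begin{thmB}
Let $1<p\le 2\le q<\infty$. If $p<q$, then every c-ordered system and every median system of finite rank is representable on a Banach space of type $p$ and cotype $q$. Both assertions fail for $p=q=2$.
\end{thmB}

As in \cite{GM}, write $\mathrm{CODS}$, $\mathrm{WRN}$ and $\mathrm{Tame}$ for the classes of c-ordered, Rosenthal representable and tame systems. Write $\mathrm{Rep}(E)$ for the class of systems representable on spaces crudely finitely representable in $E$. For every nonreflexive B-convex $E$ we obtain
$$
\mathrm{CODS}\subset \mathrm{Rep}(E)\subsetneq \mathrm{WRN}\subset \mathrm{Tame}.
$$
Group actions in $\mathrm{Rep}(E)$ are null (Proposition \ref{p:null}). Thus the nullness of c-ordered systems, proved separately in \cite{GM}, also follows from Theorem A.

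The use of functions of bounded variation comes from \cite{GM}. There they are fed into the general criterion of \cite{GM-rose}, whereas we put an explicit invariant norm on them. Section \ref{s:words} starts from the subadditive spreading norms of Brunel and Sucheston \cite{BS}, which were applied to metric embeddings in \cite{OR}. These norms are adapted to linear orders. We make them rotation invariant by going around a cycle many times and renormalizing. Long alternating blocks play a related role in the classical work on J-convexity \cite{BS}. Theorem A is proved in Section \ref{s:main}. Section \ref{s:median} treats median algebras with norms modelled on those of \cite{PX}. The additional ingredient there is a decomposition of convex sets in posets of locally bounded width.

\section{Preliminaries}

Banach spaces are real and compact spaces are Hausdorff. An \emph{$S$-system} is a compact space $X$ with a jointly continuous action of a topological monoid $S$. For $f\in C(X)$ put $(fs)(x)=f(sx)$ and $\osc f=\max f-\min f$. The map $s\mapsto fs$ is continuous for the supremum norm.

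\subsection{Representations}

\begin{defin}[cf.\ \cite{GM-rose}]
An $S$-system $X$ is \emph{representable} on a Banach space $V$ if there are a strongly continuous co-homomorphism $\pi$ from $S$ to the linear contractions of $V$ and a bounded weak-star topological embedding $\alpha:X\to V^*$ such that
$$
\langle \pi(s)v,\alpha(x)\rangle=\langle v,\alpha(sx)\rangle\qquad(s\in S,\ v\in V,\ x\in X).
$$
A topological group is \emph{representable} on $V$ if it embeds, as a topological group, in the linear isometry group $\Iso(V)$ with the strong operator topology.
\end{defin}

\begin{lem}\label{l:criterion}
Let $X$ be an $S$-system and $L\subset C(X)$ an invariant linear subspace which separates points. Suppose that $L$ has a norm such that, for some $C$ and all $f\in L$,
$$
\|f\|_\infty\le C\|f\|,\qquad \|fs\|\le\|f\|\quad(s\in S),
$$
and $s\mapsto fs$ is norm continuous. Then $X$ is representable on the completion $V$ of $L$.
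\end{lem}

\begin{proof}
The maps $f\mapsto fs$ extend to contractions $\pi(s)$ of $V$, and $\pi$ is strongly continuous by density. The inclusion of $L$ extends to a bounded equivariant operator $T:V\to C(X)$. Put $\langle v,\alpha(x)\rangle=(Tv)(x)$. Then $\alpha$ is bounded, weak-star continuous and injective. It is an embedding because $X$ is compact.
\end{proof}

The following standard example gives the negative parts of our results on systems. It is a compact linearly ordered system, so it is both c-ordered and median of rank one.

\begin{lem}\label{l:shift}
The action of $\Z$ by translations on $\Z\cup\{-\infty,+\infty\}$ is not representable on a reflexive space.
\end{lem}

\begin{proof}
Otherwise choose $v$ such that $f=\langle v,\alpha(\cdot)\rangle$ takes different values at $\pm\infty$. Let $v'$ be a weak cluster point of $\pi(n)v$ as $n\to+\infty$. The continuous function $\langle v',\alpha(\cdot)\rangle$ equals $f(-\infty)$ at $-\infty$ and $f(+\infty)$ everywhere else, which is impossible.
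\end{proof}

\subsection{Finite representability}

A space $V$ is \emph{$\lambda$-finitely representable} in $E$ if, for every $\eta>0$, each finite-dimensional subspace of $V$ is within Banach--Mazur distance $\lambda+\eta$ of a subspace of $E$. We omit $\lambda$ when it equals $1$, and say \emph{crudely} when it is unspecified. The space $E$ is \emph{superreflexive} if every space finitely representable in it is reflexive. In that case every space crudely finitely representable in $E$ is reflexive as well.

Let $\eps_i$ be independent uniform random signs. A space has \emph{cotype $q$}, respectively \emph{type $p$}, if for some $C$ all finite sequences in it satisfy the left, respectively right, inequality in
$$
C^{-1}\Big(\sum\|v_i\|^q\Big)^{1/q}\le\Big(\Ex\Big\|\sum\eps_iv_i\Big\|^2\Big)^{1/2}\le C\Big(\sum\|v_i\|^p\Big)^{1/p}.
$$
A B-convex space has some type $p>1$ and some cotype $q<\infty$ \cite{MP}. A space of type $2$ and cotype $2$ is isomorphic to a Hilbert space \cite{Kw}.

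Call a seminorm on a vector space $L$ an \emph{$E$-seminorm} if it is a pointwise limit of a net of seminorms $f\mapsto\|Tf\|_E$, with $T:L\to E$ linear. This class is closed under positive multiples, composition with linear maps and pointwise limits.

\begin{lem}\label{l:fr}
A seminorm $\sigma$ on $L$ is an $E$-seminorm if and only if the completion of $(L/\ker\sigma,\sigma)$ is finitely representable in $E$.
\end{lem}

\begin{proof}
On a finite-dimensional subspace on which $\sigma$ is a norm, pointwise convergence of seminorms to $\sigma$ is uniform on the unit sphere. Every finite-dimensional subspace of the completion is an arbitrarily small perturbation of such a subspace. This proves one direction. For the other, embed finite-dimensional subspaces of $L/\ker\sigma$ almost isometrically in $E$ and extend the embeddings linearly.
\end{proof}

\begin{thm}[Brunel and Sucheston \cite{BS}; see also {\cite[Section 2.1]{OR}}]\label{t:BS}
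If $E$ is not superreflexive, there is a norm $\|\cdot\|_0$ on the finitely supported real sequences, with completion finitely representable in $E$, such that:
\begin{enumerate}
\item inserting a zero coordinate does not change the norm;
\item replacing two consecutive coordinates by their sum does not increase it.
\end{enumerate}
\end{thm}

\subsection{C-ordered spaces}

We follow \cite[Section 2]{GM}. The topology of a c-ordered space is generated by its open arcs; finite spaces are discrete. A \emph{cycle} is a finite list obtained from distinct points, written in their circular order, by repeating entries in place and rotating the list. A map is \emph{c-order preserving} if it takes cycles to cycles. The group $H_+(X)$ carries the compact-open topology.

A \emph{word} is a nonempty finite real sequence $w=(w_1,\dots,w_k)$. Its circular variation is
$$
\Upsilon(w)=\sum_{i=1}^k|w_{i+1}-w_i|,\qquad w_{k+1}=w_1.
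$$
For a cycle $\gamma=(x_1,\dots,x_k)$ and a real function $f$, let $f(\gamma)$ be the word $(f(x_1),\dots,f(x_k))$. Put $\Upsilon(f)=\sup_\gamma\Upsilon(f(\gamma))$. We recall the following step from the proof of \cite[Theorem 4.5]{GM}.

\begin{lem}\label{l:separate}
On a c-ordered compact space, the continuous functions with $\Upsilon(f)\le2$ separate points.
\end{lem}

\begin{proof}
Let $a\ne b$. The closed arcs $[a,b]$ and $[b,a]$ are compact linearly ordered spaces. They cover $X$ and meet in $\{a,b\}$. By Nachbin's separation theorem \cite{Nach}, there is a continuous function which increases from $0$ to $1$ on the first arc and decreases from $1$ to $0$ on the second. Its variation is $2$.
\end{proof}

\section{A rotation invariant seminorm on words}\label{s:words}

In this section $E$ is B-convex and not superreflexive. Fix a type $p>1$ and a cotype $q<\infty$ of $E$. Rescale the norm of Theorem \ref{t:BS} so that $\|(1,-1)\|_0=1$, and define
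$$
N(w)=\|(w_1,\ w_2-w_1,\ \dots,\ w_k-w_{k-1},\ -w_k)\|_0 .
$$
On words of any fixed length, $N$ is an $E$-seminorm. On words of one letter it is the absolute value.

We denote concatenation by $uw$, and the concatenation of $n$ copies of $w$ by $w^n$. Write $u\preceq w$ if $u$ is obtained from $w$ by deleting letters and repeating letters in place. Deleting a letter merges two consecutive increments. Repeating a letter, or adding $0$ at either end, inserts a zero increment. Hence $N$ is unchanged by these last two operations, and
\begin{equation}\label{e:N}
N(u)\le N(w)\ \text{ if } u\preceq w,\qquad N(uw)\le N(u)+N(w).
\end{equation}
For the second inequality, pad $u$ and $w$ with zeros and use the triangle inequality. Put
$$
r_n=N\big((1,0)^n\big)\quad(n\ge1),\qquad r_0=0 .
$$

\begin{lem}\label{l:growth}
We have $r_n\to\infty$. There is a constant $C$ such that $r_{mn}\le Cm^{1/p}r_n$ for all $m,n\ge1$.
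\end{lem}

\begin{proof}
Divide $2mn$ positions into $m$ consecutive blocks of length $2n$. Let $u_i$ equal $(1,0)^n$ on the $i$th block and $0$ elsewhere, so that $N(u_i)=r_n$. Suppose that $k$ of the signs $\eps_1,\dots,\eps_m$ are positive. By \eqref{e:N} and the triangle inequality,
$$
\tfrac12r_{mn}\le\max\{r_{kn},r_{(m-k)n}\}\le N\Big(\sum_i\eps_iu_i\Big)\le r_{kn}+r_{(m-k)n}\le2r_{mn}.
$$
The type inequality now gives the second assertion. The cotype inequality with $n=1$ gives $r_m\ge cm^{1/q}$ for some $c>0$.
\end{proof}

Fix a free ultrafilter $\mathcal U$ on the positive integers. For $t\in\R$ and a word $w$ define
$$
\nu(t,w)=\lim_{n\to\mathcal U}\frac{N\big((tr_n)\,w^n\big)}{r_n},\qquad \rho(w)=\nu(0,w).
$$
Here $(tr_n)$ is a single letter placed before $w^n$. The limit is finite: expanding $w$ in the unit vectors gives $N(w^n)\le r_n\sum_i|w_i|$. The seminorm $\rho$ will vanish on constants, and the extra letter will be used to recover them.

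\begin{prop}\label{p:nu}
For each $k$, the function $\nu$ is an $E$-seminorm on $\R\times\R^k$. Moreover:
\begin{enumerate}
\item $\nu(t,u)\le\nu(t,w)$ if $u\preceq w$;
\item $\nu(t,u)=\nu(t,w)$ if $u$ is a rotation of $w$;
\item $\max\{|t|,\rho(w)\}\le\nu(t,w)$ and $|\nu(t,w)-\nu(t',w)|\le|t-t'|$;
\item $\osc w\le\rho(w)\le C(\osc w)^{1-1/p}\,\Upsilon(w)^{1/p}$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $(t,w)\mapsto(tr_n)w^n$ is linear, so $\nu$ is a limit of $E$-seminorms. Assertion (1) and the first inequality in (3) follow from \eqref{e:N}. The second inequality in (3) holds because $\nu(t,0)=|t|$.

If $u$ is a rotation of $w$, then $u^n\preceq w^{n+1}$. Therefore
$$
N\big((tr_n)u^n\big)\le N\big((tr_n)w^n\big)+N(w).
$$
Divide by $r_n$, which tends to infinity, and use symmetry. This proves (2).

If $w$ is constant, then $N(w^n)$ does not depend on $n$, so $\rho(w)=0$. Thus adding a constant to all letters does not change $\rho$. Since $\rho((1,0))=1$, we get $\rho((a,b))=|a-b|$. With (1), this gives the lower bound in (4).

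For the upper bound assume $\min w=0$ and $\omega=\max w>0$. For $0<\tau<\omega$, let $w^{(\tau)}$ be the word with $1$ where $w_i>\tau$ and $0$ elsewhere. Up to rotation and repetition of letters it equals $(1,0)^{m(\tau)}$ for some $m(\tau)\ge1$. We have
$$
w=\int_0^\omega w^{(\tau)}\,d\tau,\qquad \Upsilon(w)=2\int_0^\omega m(\tau)\,d\tau .
$$
By Lemma \ref{l:growth}, $\rho((1,0)^m)=\lim_{n\to\mathcal U}r_{mn}/r_n\le Cm^{1/p}$. So (1), (2) and H\"older's inequality give
$$
\rho(w)\le C\int_0^\omega m(\tau)^{1/p}\,d\tau\le C\omega^{1-1/p}\,\Upsilon(w)^{1/p}.
$$
\end{proof}

\section{Representations of c-ordered systems with prescribed local structure}\label{s:main}

\subsection{Dynamical systems}

\begin{thm}\label{t:system}
Let $E$ be B-convex and not superreflexive, and let $\lambda>1$. Every c-ordered $S$-system $X$ is representable on a Banach space which is $\lambda$-finitely representable in $E$. If $X$ carries an invariant probability measure, one can take $\lambda=1$.
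\end{thm}

\begin{proof}
Let $L=\{f\in C(X):\Upsilon(f)<\infty\}$. This space separates points by Lemma \ref{l:separate}. It is invariant, since $\Upsilon(fs)\le\Upsilon(f)$. For $f\in L$ put
$$
\nu(t,f)=\sup_\gamma\nu(t,f(\gamma)),\qquad\rho(f)=\nu(0,f),
$$
where $\gamma$ runs over all cycles. These numbers are finite, and Proposition \ref{p:nu}(3) and (4) hold with $f$ in place of $w$.

By Proposition \ref{p:nu}(1) and (2), the number $\nu(t,f(\gamma))$ depends on $\gamma$ only through its set of points, and it increases with that set. So the supremum is a limit along the directed family of finite subsets of $X$. Consequently $\nu$ is an $E$-seminorm on $\R\times L$.

Translations take cycles to cycles, so
\begin{equation}\label{e:contract}
\nu(t,fs)\le\nu(t,f).
\end{equation}
Since $\Upsilon(fs-fs')\le2\Upsilon(f)$, we also have
\begin{equation}\label{e:cont}
\rho(fs-fs')\le2C\,\|fs-fs'\|_\infty^{1-1/p}\,\Upsilon(f)^{1/p}.
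\end{equation}

Put $\delta=\lambda-1$ and define
$$
\|f\|_x=\nu(\delta f(x),f)\quad(x\in X),\qquad\|f\|=\sup_{x\in X}\|f\|_x .
$$
Each $\|\cdot\|_x$ is an $E$-seminorm. For all $x,y\in X$,
$$
\|f\|_x\le\|f\|_y+\delta\osc f\le\|f\|_y+\delta\rho(f)\le\lambda\|f\|_y .
$$
Thus $\|f\|_y\le\|f\|\le\lambda\|f\|_y$. By Lemma \ref{l:fr}, the completion of $(L,\|\cdot\|)$ is $\lambda$-finitely representable in $E$.

We check the hypotheses of Lemma \ref{l:criterion}. By \eqref{e:contract}, $\|fs\|_x\le\|f\|_{sx}$, and hence $\|fs\|\le\|f\|$. By Proposition \ref{p:nu}(3),
$$
\delta\|f\|_\infty\le\|f\|\le\delta\|f\|_\infty+\rho(f).
$$
The upper bound and \eqref{e:cont} show that $s\mapsto fs$ is norm continuous. This proves the first assertion.

If $\mu$ is an invariant probability measure, use instead $\|f\|=\nu(\int f\,d\mu,f)$. This is itself an $E$-seminorm, and translations are contractions by \eqref{e:contract}. Finally,
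$$
\tfrac12\|f\|_\infty\le\tfrac12\Big(\Big|\int f\,d\mu\Big|+\osc f\Big)\le\|f\|\le\|f\|_\infty+\rho(f),
$$
so Lemma \ref{l:criterion} applies again.
\end{proof}

\subsection{Topological groups}

\begin{thm}\label{t:group}
Let $E$ be B-convex and not superreflexive, and let $X$ be a c-ordered compact space. Then $H_+(X)$ is representable on a Banach space which is finitely representable in $E$.
\end{thm}

\begin{proof}
Keep the notation of the preceding proof, with $S=H_+(X)$. The kernel of $\rho$ consists of the constants. The completion $V$ of $(L/\R,\rho)$ is finitely representable in $E$. By \eqref{e:contract} and \eqref{e:cont}, the operators $f\mapsto fg^{-1}$ define a continuous homomorphism $H_+(X)\to\Iso(V)$.

The function $fg-f$ is nonpositive at a maximum point of $f$ and nonnegative at a minimum point. Hence
$$
\|fg-f\|_\infty\le\osc(fg-f)\le\rho(fg-f)=\rho(f-fg^{-1}).
$$
The functions in $L$ separate points, so they generate the uniformity of $X$. It follows that the homomorphism is injective, and that convergence to the identity in $\Iso(V)$ implies uniform convergence on $X$.
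\end{proof}

\begin{proof}[Proof of Theorem A]
Theorems \ref{t:system} and \ref{t:group} show that (1) implies (2) and (3). If $E$ is superreflexive, all the spaces allowed in (2) and (3) are reflexive. Then (2) fails by Lemma \ref{l:shift}. Assertion (3) fails because every continuous isometric representation of $H_+(\T)$ on a reflexive space is trivial; see \cite[Corollary 11.6]{GM-suc} and \cite[Section 4.3]{GM}.
\end{proof}

\subsection{Comparison with Rosenthal representability}

Kerr and Li \cite[Section 5]{KL} showed that a $G$-system fails to be null exactly when it has distinct points $x_+,x_-$ with the following property. For all neighborhoods $U_\pm$ of $x_\pm$ and all $n$, there are $g_1,\dots,g_n\in G$ such that $\bigcap_i g_i^{-1}U_{\eps_i}\ne\emptyset$ for every choice of signs. The next argument is the usual link between type and shattering; compare \cite{MS}.

\begin{prop}\label{p:null}
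A compact $G$-system which is representable on a B-convex space is null.
\end{prop}

\begin{proof}
Suppose that $x_\pm$ are as above. Choose $v$ and $a\in\R$ such that $f=\langle v,\alpha(\cdot)\rangle$ satisfies $f(x_-)<a$ and $f(x_+)>a+1$. Take $U_-=\{f<a\}$ and $U_+=\{f>a+1\}$. Evaluating at points which realize the signs $(\eps_i)$ and $(-\eps_i)$ gives
$$
n\le2\sup_x\|\alpha(x)\|\cdot\Big\|\sum_{i=1}^n\eps_i\pi(g_i)v\Big\|
$$
for all signs. For large $n$ this contradicts type $p>1$.
\end{proof}

There is a tame Toeplitz subshift which is not null \cite[Section 11]{KL}. It is Rosenthal representable by \cite{GM-rose}, but it is not representable on any B-convex space. So the conclusion of Theorem \ref{t:system} is strictly stronger than Rosenthal representability, even among minimal cascades.

\begin{remarks}\
\begin{enumerate}
\item If $X$ is metrizable, the space in Theorem \ref{t:system} can be taken separable. Replace $L$ by the span of the orbits of a countable separating family. These orbits are norm separable by \eqref{e:cont}.
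\item The case $\lambda=1$ covers all c-ordered actions of amenable groups, including the Sturmian like $\Z^k$-systems of \cite[Section 5]{GM}. We do not know whether $\lambda=1$ is always possible without an invariant measure.
\item B-convexity cannot be omitted from Theorem \ref{t:group}. Suppose that $H_+(\T)$ acts continuously by linear isometries on a space finitely representable in $\ell_1$. Then $g\mapsto\exp(-\|gv-v\|)$ is continuous and positive definite. It is constant, since $H_+(\T)$ has no nontrivial continuous unitary representation. So the action is trivial.
\end{enumerate}
\end{remarks}

\section{Median systems of finite rank: type and cotype}\label{s:median}

A \emph{median system} is a compact topological median algebra on which $S$ acts continuously by median preserving maps. A \emph{wall} is a partition of a median algebra into two nonempty convex sets, called \emph{halfspaces}. Two walls \emph{cross} if all four intersections of their halfspaces are nonempty. The \emph{rank} is the supremum of the sizes of pairwise crossing families of walls. Examples of finite rank are group actions on dendrons and on Roller compactifications of finite-dimensional CAT(0) cube complexes.

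We use the following standard facts; see \cite{Vel} and \cite[Section 2]{Me-med}.
\begin{itemize}
\item Preimages of convex sets under median preserving maps are convex.
\item Finitely many pairwise intersecting convex sets have a common point (the Helly property).
\item Every finite set lies in a finite subalgebra. The walls of a subalgebra are exactly the nontrivial traces of walls of the ambient algebra.
\item On a compact topological median algebra of finite rank, the continuous median preserving maps to $[0,1]$ separate points.
\end{itemize}

\subsection{An invariant seminorm}

Let $X$ be a compact topological median algebra of rank at most $d$, where $d\ge1$. Let $L$ now be the linear span of the continuous median preserving maps $X\to[0,1]$. Fix $1<p\le2\le q<\infty$ with $p<q$. Choose $\theta$, and then an integer $b\ge2$, such that
\begin{equation}\label{e:param}
1/q<\theta<1/p,\qquad(d+1)b^{1/q}<b^\theta .
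\end{equation}
Constants implicit in $\lesssim$ depend only on $d,p,q,\theta,b$.

For a nonnegative sequence $\xi=(\xi_j)_{j\ge0}$ put $\|\xi\|_\theta=(\sum_jb^{2\theta j}\xi_j^2)^{1/2}$. Let $\kappa=(d+1)b^{1/q}$. By \eqref{e:param} and Young's convolution inequality,
\begin{equation}\label{e:young}
\eta_j\lesssim\sum_{k\le j}b^{-(j-k)/p}\xi_k+\sum_{k>j}\kappa^{k-j}\xi_k\ \ \text{for all }j
\quad\Longrightarrow\quad\|\eta\|_\theta\lesssim\|\xi\|_\theta .
\end{equation}

Call a finite list of pairs $(x_i,y_i)$ in $X$ \emph{sparse} if each wall separates at most $d$ of the pairs. Pairs with $x_i=y_i$ are allowed. Let $F=(f_1,\dots,f_m)$ with $f_l\in L$, and let $|\cdot|$ denote the Euclidean norm. Taking suprema over sparse lists of $b^j$ pairs, define
$$
a_j(F)=\sup\,\min_i|F(x_i)-F(y_i)|,\qquad
A_j(F)=\sup\Big(b^{-j}\sum_i|F(x_i)-F(y_i)|^p\Big)^{1/p}.
$$
Put $[F]=\|A(F)\|_\theta$.

If the increments along a sparse list are arranged in decreasing order, the $i$th is at most $a_k(F)$ whenever $i\ge b^k$. Thus
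$$
a_j(F)\le A_j(F)\le\Big(\sum_{k\le j}b^{k+1-j}a_k(F)^p\Big)^{1/p}\lesssim\sum_{k\le j}b^{-(j-k)/p}a_k(F),
$$
and \eqref{e:young} gives
\begin{equation}\label{e:equiv}
\|a(F)\|_\theta\le[F]\lesssim\|a(F)\|_\theta .
\end{equation}

If $f:X\to[0,1]$ is median preserving, each set $\{f>t\}$ is a halfspace, $\emptyset$ or $X$. Integrating over $t$, we get
\begin{equation}\label{e:BV}
\sum_i|f(x_i)-f(y_i)|\le d
\end{equation}
for every sparse list. So $a_j(f)=O(b^{-j})$ for each $f\in L$. Since $\theta<1$, it follows that $[\,\cdot\,]$ is a finite seminorm on $L$.

\subsection{Finite median algebras}

In this subsection $X$ is finite. Fix $o\in X$. Let $P$ be the set of halfspaces not containing $o$, ordered by reverse inclusion. We identify $P$ with the set of walls. For $I\subset P$, let $\dn I$ and $\up I$ denote the down-set and the up-set generated by $I$. Put
$$
J(x)=\{h\in P:x\in h\}.
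$$
This is a down-set. Incomparable members of $J(x)$ cross, so every antichain in $J(x)$ has at most $d$ elements. The same holds in $\dn h$ for every $h\in P$.

Every down-set $J\subset J(x)$ equals $J(y)$ for some $y$. Indeed, the members of $J$ and the complements of the members of $P\setminus J$ intersect pairwise, so the Helly property applies.

A \emph{segment} is an order-convex subset of some $J(x)$, possibly empty. By decomposing median preserving functions into level sets, we can write each $F$ as above in the form
$$
F=F(o)+\sum_{h\in P}c_F(h)\chi_h .
$$
Put $c_F(I)=\sum_{h\in I}c_F(h)$. Given a segment $I$, choose $y,z$ with $J(y)=\dn I$ and $J(z)=\dn I\setminus I$. Then $I$ is exactly the set of walls separating $y$ from $z$, and $c_F(I)=F(y)-F(z)$. In particular, $c_F$ is unique and depends linearly on $F$. We also obtain:
\begin{itemize}
\item[$(*)$] A list of segments which covers each element of $P$ at most $d$ times, and whose members all satisfy $|c_F(I)|>a_k(F)$, has fewer than $b^k$ terms.
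\end{itemize}

\begin{lem}\label{l:hit}
Let $\mathcal B$ be a family of segments, each having a least element. There are a set $Z\subset P$ meeting every member of $\mathcal B$, and members $I_z\in\mathcal B$ indexed by $z\in Z$, which cover each element of $P$ at most $d$ times.
\end{lem}

\begin{proof}
Go through $P$ in an order in which larger elements come first. Put $z$ into $Z$ if it is the least element of some $I_z\in\mathcal B$ containing no previously chosen point. The resulting set meets every member of $\mathcal B$.

Suppose that $h\in I_z\cap I_{z'}$ and $z<z'$. Then $z<z'\le h$, so $z'\in I_z$ by convexity. This is impossible, because $z'$ was chosen before $z$. Hence $\{z:h\in I_z\}$ is an antichain in $\dn h$, and it has at most $d$ elements.
\end{proof}

The next proposition replaces the suprema over sparse lists by fixed families of increments, adapted to $F$.

\begin{prop}\label{p:dictionary}
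For every $F=(f_1,\dots,f_m)$ there are families $\D_k$ of segments, $k\ge0$, with the following property. For scalar or vector functions $\Phi$ with coordinates in $L$, put
$$
M_k(\Phi)=\Big(b^{-k}\sum_{D\in\D_k}|c_\Phi(D)|^q\Big)^{1/q}.
$$
Then $\|M(F)\|_\theta\lesssim[F]$, and $[f]\lesssim\|M(f)\|_\theta$ for every $f\in L$.
\end{prop}

\begin{proof}
\emph{Step 1: marked walls.} Choose $K\ge1$ with $b^K\ge|P|$. We construct sets $Z_0,\dots,Z_K\subset P$ with $Z_0=\emptyset$, $Z_K=P$ and $|Z_k|\le2b^k$, such that for $k<K$ every segment $I$ disjoint from $Z_k$ satisfies
\begin{equation}\label{e:Z}
|c_F(I)|\le d\,a_k(F),\qquad|I\cap Z_{k+1}|\le2d^2b .
\end{equation}

Let $0<k<K$, and suppose that $Z_{k+1}$ is given. Apply Lemma \ref{l:hit} to two families of segments with a least element: those with $|c_F(I)|>a_k(F)$, and those with $|I\cap Z_{k+1}|\ge2db$. The first resulting set has fewer than $b^k$ points by $(*)$. The second has at most $d|Z_{k+1}|/(2db)\le b^k$ points. Let $Z_k$ be their union.

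Every nonempty segment $I$ is a disjoint union of at most $d$ segments with a least element. Namely, if $u_1,\dots,u_t$ are its minimal elements, take the sets $(I\cap\up u_l)\setminus\bigcup_{i<l}\up u_i$. This gives \eqref{e:Z} for $k>0$. For $k=0$ it holds because $a_0(F)$ is the diameter of $F(X)$ and $|Z_1|\le2b$.

\smallskip
\emph{Step 2: the families $\D_k$.} For $k\ge K$ put $\D_k=\emptyset$. For $k<K$, let $\D_k$ consist of the segments which are disjoint from $Z_k$, have a greatest element, and have this element and all their minimal elements in $Z_{k+1}$.

Such a segment $D$ is the order-convex hull of $D\cap Z_{k+1}$. Fix its greatest element $v$. By Dilworth's theorem, $Z_{k+1}\cap\dn v$ is a union of $d$ chains. The set $D$ meets each chain in a terminal part, which has at most $2d^2b$ points by \eqref{e:Z}. Therefore
$$
|\D_k|\le|Z_{k+1}|\,(2d^2b+1)^d\lesssim b^k .
$$
Now \eqref{e:Z} gives $M_k(F)\lesssim a_k(F)$, and so $\|M(F)\|_\theta\lesssim[F]$.

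\smallskip
\emph{Step 3: splitting a segment.} Let $k<K$, and let $I$ be a segment disjoint from $Z_k$. Let $v_1,\dots,v_t$ be the maximal elements of $I\cap Z_{k+1}$, where $0\le t\le d$. Put
$$
I_l=(I\cap\dn v_l)\setminus\bigcup_{i<l}\dn v_i,\qquad D_l=I_l\cap\up(I_l\cap Z_{k+1}).
$$
Then $D_l\in\D_k$. The sets $I_l\setminus D_l$ and $I\setminus\bigcup_l\dn v_l$ are order-convex and miss $Z_{k+1}$. Thus $I$ is the disjoint union of $t$ members of $\D_k$ and $t+1$ remaining segments, possibly empty, which are disjoint from $Z_{k+1}$.

\smallskip
\emph{Step 4: counting the pieces.} Let $f\in L$, and take a sparse list of $b^j$ pairs. We have
$$
f(x_i)-f(y_i)=c_f\big(J(x_i)\setminus J(y_i)\big)-c_f\big(J(y_i)\setminus J(x_i)\big).
$$
The $2b^j$ segments appearing here cover each wall at most $d$ times. Apply Step 3 to them with $k=0$, then to the remaining segments with $k=1$, and so on. Since $Z_K=P$, only empty segments remain at the end.

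Let $n_k$ be the number of segments entering stage $k$, and let $t_k$ be the number of members of $\D_k$ produced at that stage. Both are counted with multiplicity. Each member of $\D_k$ contains a point of $Z_{k+1}$, and each wall is still covered at most $d$ times. Hence
$$
n_0=2b^j,\qquad n_{k+1}=n_k+t_k,\qquad t_k\le dn_k,\qquad t_k\le d|Z_{k+1}|\lesssim b^k .
$$
It follows that $n_k\lesssim b^j$ for $k\le j$, and then that $t_k\lesssim b^j(d+1)^{k-j}$ for $k>j$.

Each $D\in\D_k$ occurs at most $d$ times. By H\"older's inequality,
\begin{align*}
b^{-j}\sum_i|f(x_i)-f(y_i)|&\le b^{-j}\sum_{k<K}t_k^{1-1/q}(db^k)^{1/q}M_k(f)\\
&\lesssim\sum_{k\le j}b^{-(j-k)}M_k(f)+\sum_{k>j}\kappa^{k-j}M_k(f).
\end{align*}
The same bound therefore holds for $a_j(f)$. Now \eqref{e:young} and \eqref{e:equiv} give $[f]\lesssim\|M(f)\|_\theta$.
\end{proof}

\subsection{The representation}

We return to an arbitrary compact $X$ of rank at most $d$.

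\begin{prop}\label{p:type}
For $f_1,\dots,f_m\in L$ and $f_\eps=\sum_l\eps_lf_l$,
$$
\Big(\sum_l[f_l]^q\Big)^{1/q}\lesssim\big(\Ex[f_\eps]^2\big)^{1/2}\lesssim\Big(\sum_l[f_l]^p\Big)^{1/p}.
$$
\end{prop}

\begin{proof}
A list in a subalgebra $Y$ is sparse in $Y$ exactly when it is sparse in $X$. So $[f]$ is the increasing limit of $[f|_Y]$ along the directed family of finite subalgebras. We may therefore assume that $X$ is finite. Apply Proposition \ref{p:dictionary} to $F=(f_1,\dots,f_m)$.

Since $p\le2\le q$, Khintchine's inequality gives
$$
\big(\Ex M_k(f_\eps)^2\big)^{1/2}\le\big(\Ex M_k(f_\eps)^q\big)^{1/q}\lesssim M_k(F).
$$
Applied to each sparse list, it also gives
$$
A_j(F)\lesssim\big(\Ex A_j(f_\eps)^p\big)^{1/p}\le\big(\Ex A_j(f_\eps)^2\big)^{1/2}.
$$
Comparing the Euclidean norm with the $\ell_p$ and $\ell_q$ norms, we have
$$
A_j(F)^p\le\sum_lA_j(f_l)^p,\qquad\sum_lM_k(f_l)^q\le M_k(F)^q .
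$$
By Minkowski's inequality, these last two estimates imply
$$
[F]^p\le\sum_l[f_l]^p,\qquad\sum_l\|M(f_l)\|_\theta^q\le\|M(F)\|_\theta^q .
$$
Combining these bounds with Proposition \ref{p:dictionary}, we obtain
\begin{gather*}
\big(\Ex[f_\eps]^2\big)^{1/2}\lesssim\big(\Ex\|M(f_\eps)\|_\theta^2\big)^{1/2}\lesssim\|M(F)\|_\theta\lesssim[F]\le\Big(\sum_l[f_l]^p\Big)^{1/p},\\
\Big(\sum_l[f_l]^q\Big)^{1/q}\lesssim\|M(F)\|_\theta\lesssim[F]\lesssim\big(\Ex[f_\eps]^2\big)^{1/2}.
\end{gather*}
\end{proof}

\begin{thm}\label{t:median}
Let $1<p\le2\le q<\infty$ with $p<q$. Every median $S$-system $X$ of finite rank is representable on a Banach space of type $p$ and cotype $q$. The same holds for the group of median preserving homeomorphisms of $X$, with the compact-open topology.
\end{thm}

\begin{proof}
Give $L$ the norm $\|f\|=\|f\|_\infty+[f]$. Since $\osc f=A_0(f)\le[f]$, this norm is equivalent to $|f(o)|+[f]$ for any $o\in X$. By Proposition \ref{p:type}, its completion $V$ has type $p$ and cotype $q$.

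The space $L$ is invariant and separates points. The preimage of a halfspace under a translation is a halfspace, $\emptyset$ or $X$. So translations take sparse lists to sparse lists, and $\|fs\|\le\|f\|$. By \eqref{e:BV}, for each $f\in L$ there is a constant $C_f$ such that
$$
a_j(fs-fs')\le\min\{C_fb^{-j},\ 2\|fs-fs'\|_\infty\}\qquad(s,s'\in S).
$$
Since $\theta<1$, dominated convergence and \eqref{e:equiv} show that $s\mapsto fs$ is norm continuous. Lemma \ref{l:criterion} now represents $X$ on $V$.

When $S$ is the group of median preserving homeomorphisms, the resulting continuous homomorphism into $\Iso(V)$ is an embedding. This follows as in Theorem \ref{t:group}, because $\|fg-f\|_\infty\le\|fg-f\|$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $p<q$. The median assertion is Theorem \ref{t:median}. There is a nonreflexive space $E$ of type $p$ and cotype $q$. This is known from \cite{PX}, and it also follows by applying Theorem \ref{t:median} to the system of Lemma \ref{l:shift}. Such an $E$ is B-convex, and type and cotype pass to spaces crudely finitely representable in it. So Theorem A gives the assertion for c-ordered systems.

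A space of type $2$ and cotype $2$ is reflexive by \cite{Kw}. Hence Lemma \ref{l:shift} shows that both assertions fail for $p=q=2$.
\end{proof}

\end{document}
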